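\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\La}{\Lambda^{2\alpha}}
\newcommand{\hQ}{\widehat{Q}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}
\title{The sharp range of partial regularity for suitable weak solutions to the generalized magnetohydrodynamics equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
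\maketitle

\begin{abstract}
We study the singular set of suitable weak solutions to the MHD equations in $\R^n$ with dissipation $(-\Delta)^\alpha$. For $n=2,3$ and $n/4\le\alpha<1$, $\alpha\ne1/2$, the work of Ren, Wang and Wu shows that this set has zero $(n+2-4\alpha)$-dimensional parabolic Hausdorff measure. We prove that in the whole of this range, including the endpoint $\alpha=3/4$, it is null for the larger gauge $r^{n+2-4\alpha}|\log r|^2$. We then prove that in $\R^3$ the range cannot be enlarged. For every $\alpha<3/4$ there is a suitable weak solution of arbitrarily small energy whose singular set has positive Lebesgue measure in a cylinder where the force is smooth. If $\alpha>1/2$, the force vanishes in that cylinder.
\end{abstract}

\section{Introduction}

This paper deals with the generalized incompressible magnetohydrodynamics (MHD) equations in $\R^n$,
\begin{equation}\label{GMHD}
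\left\{\begin{aligned}
&u_t+(-\Delta)^\alpha u+u\cdot\nabla u-h\cdot\nabla h+\nabla p=f,\\
&h_t+(-\Delta)^\alpha h+u\cdot\nabla h-h\cdot\nabla u=0,\\
&\Div u=\Div h=0,
\end{aligned}\right.
\end{equation}
where $0<\alpha\le1$. The unknowns are the velocity $u$, the magnetic field $h$ and the total pressure $p$. The force $f$ is divergence free. Taking $h=0$ gives the fractional Navier--Stokes equations. A point is \emph{regular} if $(u,h)$ is bounded near it, and $\mathcal S$ is the set of the other points. We put
\[
d=n+2-4\alpha .
\]

For the 3D Navier--Stokes equations, Caffarelli, Kohn and Nirenberg \cite{CKN}, following Scheffer \cite{Sch}, proved that the singular set of a suitable weak solution satisfies $\mathcal P^1(\mathcal S)=0$, where $\mathcal P^s$ is the parabolic Hausdorff measure. The MHD analogue is due to He and Xin \cite{HX}; for the 4D Navier--Stokes equations see \cite{WW}. Tang and Yu \cite{TY} obtained $\mathcal P^{5-4\alpha}(\mathcal S)=0$ for the 3D fractional Navier--Stokes equations with $3/4<\alpha<1$. Ren, Wang and Wu \cite{RWW} established the regularity criteria that give $\mathcal P^d(\mathcal S)=0$ for \eqref{GMHD} when $n=2,3$, $n/4\le\alpha<1$ and $\alpha\neq1/2$. This includes the endpoint $\alpha=3/4$, for which see also Chen and Wei \cite{CW}. Kwon and O\.za\'nski \cite{KO} later proved higher regularity and a box-counting estimate for $3/4<\alpha<1$, and Colombo, De Lellis and Massaccesi \cite{CDM} treated $1<\alpha<5/4$. We know of no partial regularity theorem for the evolution problem in $\R^3$ with $\alpha<3/4$.

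A second line of work replaces $r^d$ by a larger gauge. For the 3D Navier--Stokes equations, Choe and Lewis \cite{CL} reached $r|\log r|^\sigma$ with $\sigma<3/44$, and Lei and Ren \cite{LR} reached $r|\log r|$. Recently Lin obtained $r|\log r|^2$, with refinements by iterated logarithms; we know this work through the account of Liu and Peng \cite{LP}, where it is reference [19]. Liu and Peng extended it to the hyperdissipative range $1<\alpha<5/4$. None of these gauge results applies when $\alpha<1$.

We improve the gauge in the whole range of \cite{RWW}, and we show that in three dimensions this range is optimal. In the positive result we assume
\begin{equation}\label{range}
n=2,\ \tfrac12<\alpha<1;\qquad\text{or}\quad n=3,\ \tfrac34\le\alpha\le1;\qquad\text{or}\quad n=4,\ \alpha=1 .
\end{equation}
Thus $\alpha\ge n/4$, $\alpha>1/2$ and $d>0$. Solutions are considered in an open set $\Omega$ of space-time (Definition \ref{def}), and the force is restricted only there. We assume that for each compact $K\subset\Omega$ there are $C,\gamma>0$ with
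\begin{equation}\label{force}
\iint_{Q(z,r)}|f|^{3/2}\le Cr^{n-\alpha+\gamma}\qquad\text{for all $z\in K$ and all small $r$.}
\end{equation}
By H\"older's inequality, this covers both classes of forces in \cite{RWW}: $L^q$ with $q>\frac{n+2\alpha}{2\alpha}$, and the Morrey spaces $M_{2\alpha,\gamma}$ when $\alpha\ge3/4$.

\begin{theorem}\label{th1}
Assume \eqref{range} and \eqref{force}, and let $(u,h,p)$ be a suitable weak solution of \eqref{GMHD} in $\Omega$. Let $\Phi:(0,r_*]\to[1,\infty)$ be nonincreasing, with $r^{d/4}\Phi(r)$ nondecreasing and
\[
\int_0^{r_*}\frac{dr}{r\,\Phi(r)}=\infty .
\]
Then $\mathcal P^g(\mathcal S)=0$ for $g(r)=r^d\Phi(r)^2$. In particular, this holds for $g(r)=r^{n+2-4\alpha}|\log r|^2$.
\end{theorem}

\begin{remark}
For $n=3$, $\alpha=1$, $h=0$, the gauge $r|\log r|^2$ is Lin's, and the integral condition is the one in \cite{LP}. For $\alpha<1$, and for the 4D Navier--Stokes equations, Theorem \ref{th1} appears to be new even when $h=f=0$.
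\end{remark}

The natural next statement would be partial regularity for every $\alpha>1/2$ in $\R^3$. The energy does not control $\|u\|_{L^3}$ when $\alpha<3/4$, but one could hope that this is the only obstacle. The next theorem shows that partial regularity fails there, even for solutions that are small in $L^3$.

\begin{theorem}\label{th2}
Let $n=3$, $0<\alpha<3/4$ and $\varepsilon>0$, and let $\Sigma\subset(0,1)$ be compact and nowhere dense. There are a divergence free force $f$ and a suitable weak solution $(u,0,p)$ of \eqref{GMHD} in $\R^3\times(0,1)$ with the following properties.
\begin{enumerate}[(1)]
\item The solution starts from rest, the local energy inequality is an equality, and
\begin{equation}\label{small}
\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^2_t\dot H^\alpha_x}+\|u\|_{L^3_{t,x}}+\|p\|_{L^{3/2}_{t,x}}+\|f\|_{L^1_tL^2_x}\le\varepsilon .
\end{equation}
\item In $B(2)\times(0,1)$, the force is zero if $\alpha>1/2$, and is of class $C^\infty$ if $\alpha\le1/2$.
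\item Every point of $\overline{B(1)}\times\Sigma$ is singular.
\end{enumerate}
\end{theorem}

Since $\Sigma$ may have positive measure, the two theorems determine the range of the local theory.

\begin{coro}
Let $n=3$ and $0<\alpha\le1$. The following statement is true if and only if $\alpha\ge3/4$: for every open set $\Omega$ and every force satisfying \eqref{force}, the singular set of every suitable weak solution in $\Omega$ has Lebesgue measure zero.
\end{coro}

\begin{remark}
The proof also shows that the $\varepsilon$-regularity criterion \cite[Theorem 1.1]{RWW}, stated there for $n=3$ only when $\alpha\geq3/4$, is false for $n=3$ and $1/2<\alpha<3/4$. This is so even for smooth solutions with $f\in C_c^\infty$; see Remark \ref{smooth}. Since $h=0$, no choice of magnetic diffusion can help.
\end{remark}

\begin{remark}
Theorem \ref{th2} concerns interior regularity. Outside $B(2)$ the force is only in $L^1_tL^2_x$, and we make no claim about solutions whose force is zero or smooth on all of $\R^3$. We also leave open the case $n=2$, $\alpha\le1/2$, and the optimality of the power $2$ of the logarithm in Theorem \ref{th1}.
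\end{remark}

Like the proofs described in \cite{LP}, our proof of Theorem \ref{th1} sums a recurrence between scales against a Frostman measure. The idea of counting the dissipation of each scale only once appears in \cite{LR}. Two further difficulties arise here. First, when $\alpha\le3/4$ the mean velocity does not contribute a decaying term to the scaled $L^3$ norm. We therefore use a local energy inequality for the oscillation of $(u,h)$. Second, when $\alpha=n/4$ the energy flux is critical for the Sobolev embedding, so dissipation at very fine scales carries no small factor. We weight each wavelet coefficient by the local energy at its own scale. The resulting series can still be summed, with no loss in the gauge.

Theorem \ref{th2} rests on the following picture. A vortex ring of diameter $\ell$ survives for a time $\ell^{2\alpha}$. If its speed is a large multiple of $\ell^{-2\alpha}$, it covers a distance of order one, while its energy is only of order $\ell^{3-4\alpha}$. We launch such rings from outside $B(2)$, one at a time, and bring the fluid back to rest after each of them. No stability theorem for vortex rings is needed. Their motion is detected by the monotonicity of the axial moment of vorticity, used for the Euler equations in \cite{ISG,CJ}. The return to rest uses the method of Lebeau and Robbiano \cite{LeR}, which was applied to fractional diffusion in \cite{Mil}.

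Section \ref{s2} contains the definition of suitable weak solutions and the decay estimates. Section \ref{s3} proves an $\varepsilon$-regularity criterion under the local hypothesis \eqref{force}. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s4} and \ref{s5}. A smoothing estimate for axisymmetric flows is deferred to the appendix.

\medskip
\noindent{\bf Notations:} We write $\Lambda=(-\Delta)^{1/2}$ and $V=(u,h)$. The open ball is $B(x_0,r)$, and $B(r)=B(0,r)$. For $z=(x_0,t_0)$,
\[
J(r)=(t_0-r^{2\alpha},t_0+r^{2\alpha}),\qquad Q(z,r)=B(x_0,r)\times J(r).
\]
The measure $\mathcal P^g(S)$ is the limit as $\delta\to0$ of the infimum of $\sum g(r_i)$ over all covers of $S$ by cylinders $Q(z_i,r_i)$ with $r_i<\delta$. The Riesz transforms are $\mathcal R_i$, the Leray projection is $\mathbb P$, and $H^\infty=\bigcap_mH^m$. Repeated indices are summed. Positive constants $c,C$ may depend on $n$ and $\alpha$.

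\section{Preliminaries}\label{s2}

For $\alpha<1$ let $c_{n,\alpha}$ be the constant in the singular integral formula for $\La$, and define
\[
\D(x,t)=c_{n,\alpha}\int_{\R^n}\frac{|V(x,t)-V(y,t)|^2}{|x-y|^{n+2\alpha}}\,dy .
\]
For $\alpha=1$ let $\D=2|\nabla V|^2$. In both cases
\begin{equation}\label{carre}
2\int\Lambda^\alpha V\cdot\Lambda^\alpha(\phi V)=\int\D\phi+\int|V|^2\La\phi,\qquad\phi\in C_c^\infty(\R^n).
\end{equation}

\begin{definition}\label{def}
Let $\Omega\subset\R^n\times(0,T)$ be open, $T<\infty$. We call $(u,h,p)$ a suitable weak solution of \eqref{GMHD} in $\Omega$ if
\begin{enumerate}[(1)]
\item $u$ and $h$ are divergence free and lie in $L^\infty_tL^2_x\cap L^2_t\dot H^\alpha_x\cap L^3_{t,x}$ on $\R^n\times(0,T)$, while $p\in L^{3/2}_{\rm loc}(\Omega)$ and $f,\,f\cdot u\in L^1_{\rm loc}(\Omega)$;
\item \eqref{GMHD} holds in $\Omega$ in the sense of distributions;
\item for every nonnegative $\phi\in C_c^\infty(\Omega)$ and almost every $t$,
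\begin{equation}\label{loc}
\begin{aligned}
\int|V(t)|^2\phi(t)+\int_0^t\!\!\int\D\phi\le\int_0^t\!\!\int\Big\{&|V|^2(\phi_t-\La\phi)+2f\cdot u\,\phi\\
&+\big[(|V|^2+2p)u-2(u\cdot h)h\big]\cdot\nabla\phi\Big\}.
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

If $\alpha\ge n/4$, the $L^3$ condition follows from the other two norms. In \cite{TY,RWW} the local energy inequality is written with the Caffarelli--Silvestre extension $V^*$ of \cite{CS} and an extension $\varphi_2$ of $\phi$. After one integration by parts, the terms containing the extensions combine into
\[
2C_\alpha\int_{\R^{n+1}_+}y^{1-2\alpha}\nabla^*V^*\cdot\nabla^*(\varphi_2V^*),
\]
where $C_\alpha$ is the constant of the extension formula. This equals the left side of \eqref{carre}. So for $\Omega=\R^n\times(0,T)$ their inequality is \eqref{loc}.

From now until the end of Section \ref{s4} we assume \eqref{range} and \eqref{force}. The difference $q=p-\mathcal R_i\mathcal R_j(u_iu_j-h_ih_j)$ is harmonic in $x$ on $\Omega$. Hence $\nabla q$ is locally in $L^{3/2}_tL^\infty_x$ and satisfies \eqref{force} with $\gamma=\alpha$. Replacing $(p,f)$ by $(p-q,f-\nabla q)$, we may assume that
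\[
p=\mathcal R_i\mathcal R_j(u_iu_j-h_ih_j).
\]
Let $W=(v,b)$ differ from $V$ by a vector independent of $x$. Incompressibility gives $-\Delta p=\partial_i\partial_j(v_iv_j-b_ib_j)$. Splitting the source at $|y-x_0|=2r$, we get $p=p'+p''$ on $B(x_0,r)$, with
\begin{equation}\label{press}
\|p'\|_{L^{3/2}}\le C\|W\|^2_{L^3(B(x_0,2r))},\qquad
|\nabla p''|\le C\int_{|y-x_0|>2r}\frac{|W(y)|^2}{|y-x_0|^{n+1}}\,dy .
\end{equation}

For a fixed center $z=(x_0,t_0)\in\Omega$ we use the quantities
\begin{align*}
A(r)&=r^{-d}\esssup_{t\in J(r)}\int_{\R^n}|V|^2\Big(1+\frac{|x-x_0|}r\Big)^{-n}dx,
&E(r)&=r^{-d}\iint_{Q(z,r)}\D,\\
H(r)&=r^{-d-2\alpha}\int_{J(r)}\inf_{c\in\R^{2n}}\int_{\R^n}|V-c|^2\Big(1+\frac{|x-x_0|}r\Big)^{-n-1}dx\,dt,
&F(r)&=r^{4\alpha-n-\frac32}\iint_{Q(z,r)}|f|^{\frac32}.
\end{align*}
They are invariant under the scaling $V\mapsto\lambda^{2\alpha-1}V(\lambda x,\lambda^{2\alpha}t)$ of \eqref{GMHD}. By \eqref{force}, $F(r)\le Cr^{3\alpha-3/2+\gamma}\to0$ as $r\to0$.

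We next distribute the dissipation among the scales. Fix an orthonormal basis $\{\Psi_I^\epsilon\}$ of compactly supported $C^2$ Daubechies wavelets. Here $I$ runs over the dyadic cubes, with center $x_I$ and side $\ell(I)$, and $1\le\epsilon<2^n$. Put
\[
a_I(t)^2=\sum_\epsilon\Big|\int V(x,t)\Psi^\epsilon_I(x)\,dx\Big|^2 ,
\]
and let $\Pi$ be the projection onto the closed span of the wavelets with $\ell(I)>1$. We use the following standard facts \cite{Mey}. For some constant $L$, the function $\Psi_I^\epsilon$ has mean zero and is supported in $B(x_I,L\ell(I))$. The operator $\Pi$ reproduces constants, and its kernel is bounded in $C^1$ and supported in $|x-y|\le L$. Finally,
\begin{equation}\label{wave}
\sum_I\ell(I)^{-2\alpha}a_I^2\le C\|V\|^2_{\dot H^\alpha},\qquad
\Big\|\sum c_I^\epsilon\Psi_I^\epsilon\Big\|_{L^3}\le C\Big\|\Big(\sum|c_I^\epsilon|^2|I|^{-1}1_I\Big)^{1/2}\Big\|_{L^3}.
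\end{equation}

Give the space of points $Y=(x,\ell,t)\in\R^n\times[0,\infty)\times\R$ the metric
\[
\max\{|x-x'|,\ |\ell-\ell'|,\ |t-t'|^{1/(2\alpha)}\},
\]
and denote its open balls by $\hQ(Y,r)$. We identify $z=(x_0,t_0)$ with $(x_0,0,t_0)$, and a pair $(I,t)$ with $(x_I,\ell(I),t)$. Define
\[
d\nu=\sum_I\ell(I)^{-2\alpha}a_I(t)^2\,\delta_{(x_I,\ell(I))}\,dt,\qquad
\E(I,t)=|I|\sum_{I'\supseteq I}\frac{a_{I'}(t)^2}{|I'|}.
\]
By \eqref{wave}, $\nu$ is a finite measure. The function $\E$ measures the kinetic and magnetic energy at the scale of $I$. Neither depends on $z$. The quantities
\[
G_1(r)=r^{-d-2\alpha}\int_{\hQ(z,r)}\ell^{2\alpha}\,d\nu,\qquad
G_2(r)=r^{-3d/2}\int_{\hQ(z,r)}\E^{1/2}\,d\nu
\]
are invariant under the scaling when $\lambda$ is a power of $2$.

\begin{lemma}\label{carleson}
Let $L'=2L+2$. For small $r$ we have $\nu(\hQ(z,r))\le Cr^dE(L'r)$, and $\E\le Cr^dA(r)$ holds $\nu$-almost everywhere in $\hQ(z,r)$.
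\end{lemma}

\begin{proof}
Let $B=B(x_0,L'r)$, and let $\overline V$ be the mean of $V$ on $B$. Take a standard cut-off $\zeta\in C_c^\infty(B)$ equal to $1$ on $B(x_0,L'r/2)$. The coefficients occurring in $\nu(\hQ(z,r))$ are also those of $\zeta(V-\overline V)$. By the Poincar\'e inequality, $\|\zeta(V-\overline V)\|_{\dot H^\alpha}^2\le C\int_B\D$. So the first claim follows from \eqref{wave}.

For $I'\supseteq I$ we have $a_{I'}^2\le\int_{B(x_I,C\ell(I'))}|V|^2$. Summing a geometric series gives
\[
\E(I,t)\le C\int|V|^2\Big(1+\frac{|x-x_I|}{\ell(I)}\Big)^{-n}dx .
\]
If $(I,t)\in\hQ(z,r)$, then $1+|x-x_0|/r\le2+|x-x_I|/\ell(I)$. This proves the second claim.
\end{proof}

Fix a power of two $R_0>L+4$.

\begin{lemma}\label{decay}
Let $r$ be a power of $2$ with $Q(z,r)\Subset\Omega$, and let $0<\theta\le1/(2R_0)$. Then
\begin{align}
H(\theta r)&\le C\theta^{2\alpha-1}H(r)+C_\theta G_1(r),\label{dH}\\
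A(\theta r)+E(\theta r)&\le C\theta^{4\alpha-2}|\log\theta|\,A(r)+C_\theta\Big[\big(1+A(r)^{1/2}\big)H(r)+G_2(r)+F(r)\Big].\label{dA}
\end{align}
\end{lemma}

\begin{proof}
By a dyadic scaling we may take $r=R_0$. Put $s=\theta R_0\le1/2$. In this proof $B_\rho=B(x_0,\rho)$, and $A,H,F,G_1,G_2$ without argument are evaluated at $R_0$. Choose $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Set
\[
c(t)=\frac{\int V\zeta}{\int\zeta},\qquad W=(v,b)=V-c(t),\qquad O(t)=\int|W|^2(1+|x-x_0|)^{-n-1}dx .
\]
Replacing $c(t)$ by any other constant can decrease $O(t)$ by at most a fixed factor. Therefore, for almost every $t\in J(R_0)$,
\begin{equation}\label{O}
\int_{J(R_0)}O\,dt\le CH,\qquad O+|c|^2\le CA,\qquad\|\Pi V-c\|_{C^1(B_4)}\le CO^{1/2}.
\end{equation}
On $B_4$, the function $V-\Pi V$ is the part of the wavelet series indexed by
\[
\mathcal F=\{I:\ \ell(I)\le1,\ |x_I-x_0|<L+4\}.
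\]

\emph{Step 1: proof of \eqref{dH}.} Let $c'=\Pi V(x_0,t)$ and $w_s=(1+|x-x_0|/s)^{-n-1}$. We have $w_s\le\min\{1,s^{n+1}|x-x_0|^{-n-1}\}$. Treating $B_1$ and its complement separately and using \eqref{O}, we find
\[
\int|V-c'|^2w_s\le2\sum_{I\in\mathcal F}a_I^2+CO\int_{B_1}|x-x_0|^2w_s+Cs^{n+1}O\le2\sum_{I\in\mathcal F}a_I^2+Cs^{n+1}O .
\]
Integrate in time and note that $n+1-d-2\alpha=2\alpha-1$.

\emph{Step 2: the cubic term.} Nonnegative numbers satisfy $(\sum_js_j)^{3/2}\le\frac32\sum_js_j(\sum_{i\le j}s_i)^{1/2}$. Apply this at each point to the square function in \eqref{wave}, with the cubes ordered by decreasing size. This yields
\[
\int_{B_4}|V-\Pi V|^3\le C\sum_{I\in\mathcal F}a_I^2|I|^{-1/2}\E(I,t)^{1/2}\le C\sum_{I\in\mathcal F}\ell(I)^{-2\alpha}a_I^2\,\E(I,t)^{1/2},
\]
where the last inequality uses $\alpha\ge n/4$. Together with \eqref{O}, this gives
\begin{equation}\label{cubic}
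\int_{J(2)}\int_{B_4}|W|^3\le C\big(G_2+A^{1/2}H\big).
\end{equation}

\emph{Step 3: proof of \eqref{dA}.} By \eqref{GMHD}, $c(t)$ is absolutely continuous, and
\begin{align*}
\frac d{dt}\int u\zeta&=\int\big[-u\La\zeta+u(u\cdot\nabla\zeta)-h(h\cdot\nabla\zeta)+p\nabla\zeta+f\zeta\big],\\
\frac d{dt}\int h\zeta&=\int\big[-h\La\zeta+h(u\cdot\nabla\zeta)-u(h\cdot\nabla\zeta)\big].
\end{align*}
We have $\int|W|^2\zeta=\int|V|^2\zeta-|c|^2\int\zeta$. Subtract $2c\cdot\frac d{dt}\int V\zeta$ from \eqref{loc}, and use that $\La\zeta$, $u\cdot\nabla\zeta$ and $h\cdot\nabla\zeta$ have integral zero. In the sense of distributions in time,
\[
\frac d{dt}\int|W|^2\zeta+\int\D\zeta\le\int\Big\{-|W|^2\La\zeta+\big[|W|^2u+2pv-2(v\cdot b)h\big]\cdot\nabla\zeta+2f\cdot v\,\zeta\Big\}.
\]
Since $2\alpha>1$, we have $|\La\zeta|\le C(1+|x-x_0|)^{-n-1}$. Also $|V|\le|W|+|c|$. In the pressure term we may subtract $p''(x_0,t)$ and apply \eqref{press} with $r=2$, which bounds this term by $C\int_{B_4}|W|^3+CO^{3/2}$. So the right side is at most
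\[
C(1+A^{1/2})O+C\int_{B_4}|W|^3+C\int_{B_2}|f|^{3/2}.
\]
Multiply by a cut-off in time, integrate, and use \eqref{cubic}:
\begin{equation}\label{cacc}
\esssup_{J(1)}\int_{B_1}|W|^2+\iint_{Q(z,1)}\D\le C\big[(1+A^{1/2})H+G_2+F\big].
\end{equation}
Finally,
\[
\int|V|^2\Big(1+\frac{|x-x_0|}s\Big)^{-n}\le2\int_{B_1}|W|^2+C|c|^2s^n|\log s|+Cs^nA .
\]
Since $n-d=4\alpha-2$, this and \eqref{cacc} give \eqref{dA}.
\end{proof}

\section{Induction arguments}\label{s3}

The next criterion is a local variant of \cite[Theorem 1.1]{RWW}. The induction is that of \cite{CKN,TY,RWW}.

\begin{prop}\label{eps}
There is $\varepsilon_0=\varepsilon_0(n,\alpha)>0$ such that $z\in\Omega$ is regular whenever
\[
\liminf_{r\to0}\,\big(A(r)+E(r)\big)<\varepsilon_0 .
\]
\end{prop}

\begin{proof}
Translate and rescale so that $z=0$ and $A(1)+E(1)<\varepsilon_0$. The original radius may be taken arbitrarily small. Hence we may also assume that \eqref{force} holds for centers in $Q(0,1/2)$ and radii at most $1/2$, with a constant $\eta$ as small as we wish in place of $C$.

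Fix $(x_1,t_1)\in Q(0,1/2)$. For $j\ge1$ let
\[
\rho_j=2^{-j},\quad B_j=B(x_1,\rho_j),\quad Q_j=B_j\times(t_1-\rho_j^{2\alpha},t_1),
\]
\[
Z_j=\rho_j^{-n}\Big(\esssup_{t_1-\rho_j^{2\alpha}<t<t_1}\int_{B_j}|V|^2+\iint_{Q_j}\D\Big).
\]
We show that $Z_j\le\delta:=C_0\varepsilon_0$ for all $j$, with a suitable $C_0=C_0(n,\alpha)$. By Lebesgue's differentiation theorem, $V$ is then bounded in $Q(0,1/2)$. The bound is clear for $j\le4$. Let $k\ge5$ and suppose that it holds for $j<k$.

From $\|V\|_{L^3}^3\le\|V\|_{L^2}\|V\|_{L^4}^2$ and the embedding $H^\alpha(B_j)\subset L^4(B_j)$ we get
\[
\iint_{Q_j}|V|^3\le C\rho_j^{n+2\alpha}Z_j^{3/2}.
\]
In \eqref{press}, with $W=V$ and $r=\rho_j$, a decomposition into dyadic annuli gives $|\nabla p''|\le C\delta/\rho_j$ on $Q_j$ for $2\le j\le k$. Writing $\overline p_j(t)$ for the mean of $p$ on $B_j$, we conclude that
\begin{equation}\label{ind}
\iint_{Q_j}\big(|V|^3+|p-\overline p_j|^{3/2}\big)\le C\rho_j^{n+2\alpha}\delta^{3/2},\qquad2\le j\le k .
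\end{equation}

Let $\Gamma(x,s)$ be the kernel of $e^{-s\La}$. It is positive and has mass one. It satisfies the standard bounds $|\nabla^m\Gamma|\le C(|x|+s^{1/(2\alpha)})^{-n-m}$ for $m\le2$, and $\Gamma\ge cs^{-n/(2\alpha)}$ when $|x|\le s^{1/(2\alpha)}$. For $t\le t_1$ we use in \eqref{loc} the function
\[
\phi=\chi(x)\tau(t)\,\Gamma(x-x_1,\ t_1+\rho_k^{2\alpha}-t),
\]
where $\chi\tau$ is a cut-off that equals $1$ on $Q_3$ and vanishes outside $Q_2$. Then $\phi\ge c\rho_k^{-n}$ on $Q_k$, and
\[
\phi_t-\La\phi=\chi\tau'\Gamma+\tau\big[\chi\La\Gamma-\La(\chi\Gamma)\big].
\]
For $|x|\ge1$ the bracket is $-\La(\chi\Gamma)=O(|x|^{-n-2\alpha})$. For $|x|\le1$ write it as $\La((1-\chi)\Gamma)-(1-\chi)\La\Gamma$. Both terms are bounded, because $\Gamma$ has mass one and is bounded in $C^2$ away from $x_1$. Thus $|\phi_t-\La\phi|\le C(1+|x|)^{-n}$, uniformly in $k$.

A dyadic partition of unity gives $\phi=\sum_{j=2}^k\phi_j$, where $\phi_j$ vanishes outside $Q_j$ and $|\phi_j|+\rho_j|\nabla\phi_j|\le C\rho_j^{-n}$. In the term $\iint p\,u\cdot\nabla\phi_j$ we may replace $p$ by $p-\overline p_j$. Now \eqref{loc}, \eqref{ind} and H\"older's inequality give
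\[
Z_k\le C_1\varepsilon_0+C\sum_{j=2}^k\Big(\rho_j^{2\alpha-1}\delta^{3/2}+\rho_j^{2\gamma/3}\eta^{2/3}\delta^{1/2}\Big).
\]
Both series converge. Choose $C_0\ge2C_1$, then $\varepsilon_0$ small, and then $\eta$ small. This gives $Z_k\le\delta$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s4}

We first show that a singular point needs a definite amount of dissipation at a positive proportion of the scales. Fix a power of two $\theta\le\min\{1/(2R_0),1/(6L')\}$, so small that the first coefficients on the right of \eqref{dH} and \eqref{dA} are at most $1/4$ and $1/8$ respectively. From now on constants may depend on $\theta$. Put $r_k=\theta^k$. For $Y=(x,\ell,t)$ define
\[
N_k(Y)=\nu\big(\hQ(Y,5r_k)\big)+\E(Y),\qquad
\mathcal K_k(Y)=\frac{(\ell/r_k)^{2\alpha}}{N_k(Y)^{1/2}}+\frac{\E(Y)^{1/2}}{N_k(Y)} .
\]
Note that $\nu(\hQ(Y,5r_k))>0$ for $\nu$-almost every $Y$.

\begin{lemma}\label{good}
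For every $z\in\mathcal S$, the inequality
\begin{equation}\label{goodineq}
r_k^{d/2}\le C\int_{\hQ(z,r_k)}\mathcal K_k\,d\nu
\end{equation}
holds for a set of integers $k$ of positive lower density.
\end{lemma}

\begin{proof}
Let $\varepsilon=\varepsilon_0/2$. By Young's inequality there is $C_*$ such that the term $C_\theta(1+A^{1/2})H$ in \eqref{dA} is at most $\frac18A+\frac1{16}\varepsilon+\frac18C_*H^2$. Put
\[
X_k=A(r_k)+E(r_k)+C_*H(r_k)^2 .
\]
By Proposition \ref{eps}, and since $F(r)\to0$, there is $k_0$ such that $X_k\ge\varepsilon$ and $C_\theta F(r_k)\le\varepsilon/16$ for $k\ge k_0$. For these $k$, add \eqref{dA} to $C_*$ times the square of \eqref{dH}. This gives
\begin{equation}\label{rec}
X_{k+1}\le\tfrac14X_k+\tfrac18\varepsilon+C\big(G_1^2+G_2\big)(r_k)\le\tfrac38X_k+C\big(G_1^2+G_2\big)(r_k).
\end{equation}
Directly from the definitions, $X_{k+1}\le C_2X_k$ with $C_2\ge1$.

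Let $M_k=\max_{k_0\le j\le k}2^{j-k}X_j$, so that $M_{k+1}=\max\{M_k/2,X_{k+1}\}$. Call $k>k_0$ \emph{good} if $X_{k+1}>M_k/2$. Then $M_{k+1}\le C_2M_k$ when $k$ is good, and $M_{k+1}=M_k/2$ otherwise. Since $M_k\ge\varepsilon$ for all $k$, the good integers have lower density at least $\log2/\log(2C_2)$.

If $k$ is good, \eqref{rec} gives $M_k\le C(G_1^2+G_2)(r_k)$. Hence
\[
1\le C\big(M_k^{-1/2}G_1(r_k)+M_k^{-1}G_2(r_k)\big),
\]
which can be rewritten as
\[
r_k^{d/2}\le C\int_{\hQ(z,r_k)}\Big(\frac{(\ell/r_k)^{2\alpha}}{(r_k^dM_k)^{1/2}}+\frac{\E^{1/2}}{r_k^dM_k}\Big)d\nu .
\]
For $Y\in\hQ(z,r_k)$ we have $\hQ(Y,5r_k)\subset\hQ(z,6r_k)$. So Lemma \ref{carleson} and $6L'\theta\le1$ give, $\nu$-almost everywhere in $\hQ(z,r_k)$,
\[
N_k(Y)\le Cr_k^d(X_{k-1}+X_k)\le Cr_k^dM_k .
\]
This proves \eqref{goodineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Write $g_k=g(r_k)$, and consider only those $k$ with $r_k\le r_*$. The assumptions on $\Phi$ imply $g(2r)\le2^dg(r)$ and $g_{k+1}\le\theta^{d/2}g_k$. They also imply that $1/\Phi(r_k)=r_k^{d/2}g_k^{-1/2}$ is nonincreasing and not summable. By summation by parts, its sum over any set of positive lower density is infinite. Lemma \ref{good} therefore gives
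\begin{equation}\label{infinite}
\sum_kg_k^{-1/2}\int_{\hQ(z,r_k)}\mathcal K_k\,d\nu=\infty\qquad\text{for every }z\in\mathcal S .
\end{equation}

Suppose that $\mathcal P^g(\mathcal S)>0$. Since $\mathcal S$ is relatively closed in $\Omega$, it has a compact subset of positive measure. By Frostman's lemma, this subset carries a probability measure $\mu$ with $\mu(Q(z,r))\le Cg(r)$ for all $z$ and all $r\le r_*$. (The proof in \cite[Theorem 8.8]{Mat} applies, using nested boxes of sides $2^{-j}$ in space and $2^{-\lceil2\alpha j\rceil}$ in time.) Regard $\mu$ as a measure on $\{\ell=0\}$, and put $\mu_k(Y)=\mu(\hQ(Y,r_k))$. Then $\mu_k\le Cg_k$, and $\mu_k(Y)=0$ if $\ell\ge r_k$.

We use a maximal function with an enlarged ball in the denominator, as in \cite{NTV}:
\[
\M(Y)=\sup_k\frac{\mu_k(Y)}{\nu(\hQ(Y,5r_k))}.
\]
The $5r$-covering lemma gives $\nu(\{\M>s\})\le1/s$. As $\nu$ is finite, it follows that $\int\M^{1/2}d\nu<\infty$.

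Integrating \eqref{infinite} against $\mu$ and changing the order of integration, we obtain
\begin{equation}\label{fubini}
\int\sum_kg_k^{-1/2}\mu_k\mathcal K_k\,d\nu=\infty .
\end{equation}
We estimate the integrand using $\mu_k\le Cg_k$, $\mu_k\le\M N_k$ and $\E\le N_k$. For the first part of $\mathcal K_k$,
\[
\sum_k\frac{\mu_k}{(g_kN_k)^{1/2}}\Big(\frac\ell{r_k}\Big)^{2\alpha}\le C\M^{1/2}\sum_{k:\,r_k>\ell}\Big(\frac\ell{r_k}\Big)^{2\alpha}\le C\M^{1/2}.
\]
For the second part we may assume $\E>0$. The numbers $y_k=(g_k/\E)^{1/2}$ satisfy $y_{k+1}\le\theta^{d/4}y_k$, and
\[
\sum_k\frac{\mu_k\E^{1/2}}{g_k^{1/2}N_k}\le C\sum_k\min\Big\{\frac\M{y_k},\ y_k\Big\}\le C\M^{1/2}.
\]
The last step follows by splitting the sum according to whether $y_k\le\M^{1/2}$. So the integral in \eqref{fubini} is finite, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s5}

In this section $n=3$, $h=0$ and $0<\alpha<3/4$. We begin with axisymmetric solutions without swirl of
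\begin{equation}\label{NS}
v_t+\sigma\La v+v\cdot\nabla v+\nabla q=0,\qquad\Div v=0,\qquad\sigma>0 .
\end{equation}
In cylindrical coordinates $(\rho,\vartheta,x_3)$, such a field has the form
\[
v_\rho=-\rho\,\partial_3\psi,\qquad v_3=2\psi+\rho\,\partial_\rho\psi,\qquad\curl v=\omega e_\vartheta,\qquad\omega=\partial_3v_\rho-\partial_\rho v_3=:\rho\,\xi .
\]
We regard functions of $(\rho,x_3)$ as functions of $X=(X',x_3)\in\R^4\times\R$, with $\rho=|X'|$. Then $-\Delta\psi=\xi$ in $\R^5$, and
\[
\|v\|_{L^2(\R^3)}=c\|\nabla\psi\|_{L^2(\R^5)},\qquad\|\nabla v\|_{L^2(\R^3)}=c\|\xi\|_{L^2(\R^5)} .
\]
The map $\xi\mapsto\rho\xi e_\vartheta$ is a multiple of an $L^2$ isometry, and it intertwines the Laplacians of $\R^5$ and $\R^3$. Hence it intertwines their powers, and the vorticity equation becomes
\begin{equation}\label{xi}
\xi_t+\mathbf b\cdot\nabla\xi+\sigma\La\xi=0\quad\text{in }\R^5,\qquad\mathbf b=(v_\rho X'/\rho,\ v_3).
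\end{equation}
Here $\Div\mathbf b=-2\partial_3\psi$ and $\Div(\rho^{-2}\mathbf b)=0$. The following lemma is proved in the appendix.

\begin{lemma}\label{axi}
Let $v_0\in H^\infty(\R^3)$ be divergence free and axisymmetric without swirl. Then \eqref{NS} has a global solution $v\in C([0,\infty);H^\infty)$ with the same symmetry. If $\sigma=1$ and $\|v_0\|_{L^2}\le1$, then $\|v(t)\|_{H^m}\le C(m,\tau)\|v_0\|_{L^2}$ for all $m$ and all $t\ge\tau>0$.
\end{lemma}

The main step is to show that a ring of unit size travels a distance comparable to its Reynolds number.

\begin{lemma}\label{travel}
There are constants $M,c,C>0$ such that, for all large $R$, equation \eqref{NS} with $\sigma=1/(M^2R)$ has a solution as in Lemma \ref{axi} with the following properties.
\begin{enumerate}[(1)]
\item $v_0\in C_c^\infty(B(R))$, and $\|v(t)\|_{H^1}\le C$ for $0\le t\le R^{5/2}$.
\item There are $t_*\le MR$ and a point $y_*$ with $|y_*|\ge5R$ such that $|v(y_*,t_*)|\ge c$.
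\end{enumerate}
\end{lemma}

\begin{proof}
The constants below do not depend on $M$ or $R$. We take $M$ large, and then $R\ge M$ large.

\emph{Step 1: a priori bounds.} Let $\chi\in C_c^\infty(\{|X|<1\})$ be radial, with $0\le\chi\le1$ and $\chi=1$ for $|X|\le1/2$. Define $v_0$ by
\[
\psi_0=\chi(X/R)(1+|X|^2)^{-3/2}.
\]
Then $c\le\|v_0\|_{L^2}\le C$, and $\xi_0=15\chi(X/R)(1+|X|^2)^{-7/2}+O(R^{-5})1_{|X|<R}$. So $\xi_0=\xi_0^+-\xi_0^-$ with $\xi_0^\pm\ge0$ smooth, where $\xi_0^-=CR^{-5}\chi(X/(2R))$. We have
\[
\int\xi_0^\pm(1+\rho^{-2})\,dX\le C .
\]
Let $\xi^\pm$ solve the linear equation \eqref{xi} with data $\xi_0^\pm$, so that $\xi=\xi^+-\xi^-$. By the maximum principle,
\[
0\le\xi^+\le C,\qquad0\le\xi^-\le CR^{-5}.
\]
The function $w=(1+|X|^2)^{-(5+2\alpha)/2}$ satisfies $|\nabla w|+|\La w|\le Cw$. By comparison, on each bounded time interval $\xi^\pm$ is at most a multiple of $w$. This justifies the integrations below.

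We have $\frac d{dt}\int\xi^\pm dX=-2\int\xi^\pm\partial_3\psi\,dX$. Since $\int\xi\,\partial_3\psi=0$ and $\int\xi_0=0$, it follows that $\int\xi^+=\int\xi^-$ at all times. By the energy inequality,
\[
\frac d{dt}\int\xi^-\le2\|\nabla\psi\|_{L^2}\|\xi^-\|_{L^2}\le CR^{-5/2}\Big(\int\xi^-\Big)^{1/2}.
\]
Hence
\begin{equation}\label{L1}
\|\xi^\pm(t)\|_{L^1(\R^5)}+\|\xi^\pm(t)\|_{L^\infty}\le C\qquad\text{for }t\le R^{5/2},
\end{equation}
which proves (1). For $t\le MR$, the energy identity now gives $\|v(t)\|_{L^2}^2\ge\|v_0\|_{L^2}^2-C\sigma t\ge c$, because $\sigma t\le1/M$.

\emph{Step 2: the ring stays near the axis.} Fix $t\le MR$, and let $\psi^\pm=(-\Delta)^{-1}\xi^\pm\ge0$ in $\R^5$. Splitting the Newtonian potential at distance $R$ gives $\psi^-\le CR^{-3}$. Also
\[
c\le\|\nabla\psi\|_{L^2}^2=\int\psi\xi\le C\|\psi\|_{L^\infty}.
\]
So $\psi^+(X_0)\ge c$ at some point $X_0$. By \eqref{L1}, $\nabla\psi^+$ is bounded in $L^\infty$ and $\psi^+$ is bounded in $L^{10/3}$. Thus $\psi^+\ge c/2$ on a ball of fixed radius around $X_0$, and on all rotations of this ball in the variable $X'$. Their union has volume at least $c\rho(X_0)^3$, so $\rho(X_0)\le C$.

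Since $\psi^+$ is nonnegative and superharmonic, the mean value inequality gives $\psi^+\ge c$ at the points of the axis whose height is within $1$ of that of $X_0$. On the axis $v_3=2\psi^+-2\psi^-$. Hence there is a number $s(t)$ such that
\begin{equation}\label{axis}
v_3|_{\rho=0}\ge c\qquad\text{for }|x_3-s(t)|\le1 .
\end{equation}

\emph{Step 3: the ring moves.} For a smooth function $\kappa(x_3)$ that is bounded together with its derivatives, \eqref{xi} gives
\begin{equation}\label{virial}
\frac d{dt}\int\kappa\rho^{-2}\xi^\pm\,dX=\int\kappa'v_3\,\rho^{-2}\xi^\pm\,dX-\sigma\int\xi^\pm\La(\kappa\rho^{-2})\,dX .
\end{equation}
Now $\rho^{-2}$ is the Newtonian kernel of $\R^4$, so $\La\rho^{-2}=c_\alpha\rho^{-2-2\alpha}$ with $c_\alpha>0$. Taking $\kappa=1$, we get
\begin{equation}\label{circ}
\sup_t\int\rho^{-2}\xi^\pm\,dX+\sigma\int_0^\infty\!\!\int\rho^{-2-2\alpha}\xi^\pm\,dX\,dt\le C .
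\end{equation}
Next take $\kappa(x_3)=R\kappa_1(x_3/R)$, where $\kappa_1'\in C_c^\infty(\R)$ is nonnegative and equals $1$ on $[-6,6]$. Then
\[
|\La(\kappa\rho^{-2})|\le CR\big(\rho^{-2-2\alpha}+\rho^{-2}\big).
\]
To see this, split the singular integral at distance $\frac12\min\{\rho,1\}$. On the inner part use the bound on second derivatives. On the outer part use $|\kappa|\le CR$ and the fact that spherical means of the superharmonic function $\rho^{-2}$ do not exceed its value at the center.

The measure $\rho^{-2}\xi\,dX$ is a constant multiple of $\omega\,d\rho\,dx_3$. Subtract the two identities \eqref{virial}, integrate over $(0,MR)$, and use \eqref{circ} and $\sigma MR\le1$. This gives
\begin{equation}\label{upper}
\int_0^{MR}\!\!\iint\kappa'v_3\,\omega\,d\rho\,dx_3\,dt\le CR .
\end{equation}
On the other hand, integration by parts and $-\partial_3v_3=\partial_\rho v_\rho+v_\rho/\rho$ yield
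\[
\iint\kappa'v_3\,\omega\,d\rho\,dx_3=\frac12\int\kappa'\,v_3^2|_{\rho=0}\,dx_3+\iint\kappa'\frac{v_\rho^2}\rho\,d\rho\,dx_3-\iint\kappa''v_\rho v_3\,d\rho\,dx_3 .
\]
The second term on the right is nonnegative. The last one is at most
\[
CR^{-1}\int_{\R^3}|v|^2\rho^{-1}dx\le CR^{-1}\|v\|_{H^1}^2\le C/R
\]
in absolute value. If $|s(t)|<5R$ for all $t\le MR$, then \eqref{axis} and \eqref{upper} give $cMR\le CR+CM$. This is false for large $M$ and $R\ge M$. So (2) holds with $y_*=(0,0,s(t_*))$ for some $t_*\le MR$.
\end{proof}

From now on the viscosity is $1$. We use forces of the following kind. Let $v,w\in H^\infty$ be divergence free, and let $\beta\in C_c^\infty(0,1)$ be nonnegative with integral one. A \emph{kick by $w$ of duration $\delta$} is the force
\[
f=\delta^{-1}\beta(t/\delta)\,w(x).
\]
Its norm in $L^1_tH^m_x$ is $\|w\|_{H^m}$. By the $H^m$ energy estimates, for small $\delta$ the solution with $u(0)=v$ exists on $[0,\delta]$ and is bounded there in each $H^m$, uniformly in $\delta$. Integrating the equation in time then shows that, for every $m$,
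\begin{equation}\label{kick}
\sup_{0\le t\le\delta}\Big\|u(t)-v-w\int_0^{t/\delta}\beta\Big\|_{H^m}\to0\qquad\text{as }\delta\to0 .
\end{equation}

\begin{lemma}\label{stop}
Let $\alpha>1/2$ and $\tau,\eta\in(0,1)$. Suppose that $u_0\in H^\infty$ is divergence free and sufficiently small in $H^3$, depending on $\tau$ and $\eta$. Then there is a divergence free force $f$ vanishing in $B(2)$, and a solution $u\in C([0,\tau];H^3)$, such that
\[
u(0)=u_0,\qquad u(\tau)=0,\qquad\|u\|_{L^\infty_tH^3_x}+\|f\|_{L^1_tH^3_x}\le\eta .
\]
\end{lemma}

\begin{proof}
Let $P_N$ be the Fourier projection onto frequencies of modulus at most $N$, where $N\ge1$. We claim that for each divergence free $v\in H^\infty$ there is a divergence free $w\in H^\infty$, vanishing in $B(2)$, with
\begin{equation}\label{kill}
P_N(v+w)=0,\qquad\|w\|_{H^3}+\|v+w\|_{H^3}\le e^{C_3N}\|v\|_{H^3}.
\end{equation}
Take $\zeta\in C_c^\infty(B(3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(2)$. Let $\Theta=\zeta\curl(-\Delta)^{-1}v$. Then $\|\Theta\|_{H^4}\le C\|v\|_{H^3}$ and $\curl\Theta=v$ in $B(2)$. The Logvinenko--Sereda inequality, in the form proved by Kovrijkine \cite{Kov}, gives
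\[
\|G\|_{L^2(\R^3)}^2\le e^{CN}\int_{|x|>3}|G|^2\qquad\text{whenever }G=P_NG .
\]
So $P_N(1-\zeta)P_N\ge e^{-CN}$ on the range of $P_N$. Hence there is $G=P_NG$ with
\[
P_N\big((1-\zeta)G\big)=P_N\Theta,\qquad\|G\|_{L^2}\le e^{CN}\|\Theta\|_{L^2}.
\]
The field $w=\curl\big(\Theta-(1-\zeta)G\big)-v$ proves the claim.

Since $\alpha>1/2$ and $\|e^{-t\La}\mathbb P\Div(u\otimes u)\|_{H^3}\le Ct^{-1/(2\alpha)}\|u\|_{H^3}^2$, the unforced solution with small data $v'$ satisfies
\begin{equation}\label{duh}
\|u(t)-e^{-t\La}v'\|_{H^3}\le C\|v'\|^2_{H^3},\qquad0\le t\le1 .
\end{equation}
It stays in $H^\infty$ if $v'\in H^\infty$.

Put $N_j=(3/2)^jN_0$ and $\tau_j=5C_3N_j^{1-2\alpha}$. For large $N_0$ we have $\sum\tau_j\le\tau/2$. Suppose that $v=u(t_j)$ satisfies $\|v\|_{H^3}\le e^{-6C_3N_j}$. For $j=0$ and $t_0=0$, this is our smallness assumption. Take $w$ from \eqref{kill} with $N=N_j$. By \eqref{kill} and \eqref{duh}, the unforced solution with data $v+w$ has, at time $\tau_j$, an $H^3$ norm of at most
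\[
e^{-\tau_jN_j^{2\alpha}}e^{-5C_3N_j}+Ce^{-10C_3N_j}\le\tfrac12e^{-9C_3N_j}=\tfrac12e^{-6C_3N_{j+1}},
\]
provided $N_0$ is large. At time $t_j$ apply a kick by $w$ of duration $\delta_j\le2^{-j-2}\tau$. Then let the solution evolve freely until $t_{j+1}=t_j+\delta_j+\tau_j$. If $\delta_j$ is small enough, \eqref{kick} and continuous dependence on the data give $\|u(t_{j+1})\|_{H^3}\le e^{-6C_3N_{j+1}}$.

On $[t_j,t_{j+1}]$, both $\|u\|_{L^\infty_tH^3_x}$ and $\|f\|_{L^1_tH^3_x}$ are at most $Ce^{-5C_3N_j}$. The times $t_j$ converge to a limit not exceeding $\tau$, and $u$ tends to zero there. Extend $u$ and $f$ by zero, and take $N_0$ large.
\end{proof}

\begin{prop}\label{pulse}
Let $x_*\in\overline{B(1)}$, $\eta>0$ and $m\in\mathbb N$, and let $J\subset(0,1)$ be an open interval. There are divergence free fields $u\in C(\R;H^3)$ and $f\in L^1(\R;H^3)$, vanishing for $t\notin J$, that solve \eqref{GMHD} with $h=0$ and $p=\mathcal R_i\mathcal R_j(u_iu_j)$ and have the following properties.
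\begin{enumerate}[(1)]
\item The left side of \eqref{small} is at most $\eta$.
\item $|u(x_*,t)|>1/\eta$ for some $t\in J$.
\item In $B(2)\times\R$, the force is zero if $\alpha>1/2$. If $\alpha\le1/2$, it is smooth there, with $C^m$ norm at most $\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
After a translation in time, $J=(0,\tau)$. Take $v$ from Lemma \ref{travel}, and put
\[
U=M^2R^{2\alpha},\qquad u^R(x,t)=Uv\big(R(x-x_*)+y_*,\ URt\big).
\]
Since $UR\sigma=R^{2\alpha}$, this is an unforced solution with viscosity $1$. Its initial value is supported in $\{|x-x_*|>4\}$, so it vanishes in $B(2)$. At a time not exceeding $M/U$ we have $|u^R(x_*,\cdot)|\ge cU$. The energy identity gives
\[
\|u^R\|^2_{L^\infty_tL^2_x}+\|u^R\|^2_{L^2_t\dot H^\alpha_x}\le CU^2R^{-3}=CM^4R^{4\alpha-3}\to0\qquad\text{as }R\to\infty .
\]

Since $\alpha<3/4$, we have $UR\le R^{5/2}$ for large $R$. So part (1) of Lemma \ref{travel} gives $\|u^R(t)\|_{L^q}\le CUR^{-3/q}$ for $t\le1$ and $2\le q\le6$. If $\alpha<1/2$, this yields $\|u^R(t)\|^3_{L^3}\le CM^6R^{6\alpha-3}$. If $1/2\le\alpha<3/4$, it yields
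\[
\|u^R\|_{L^3}^3\le\|u^R\|_{L^{3/(2\alpha)}}\|u^R\|^2_{L^{6/(3-2\alpha)}}\le CM^2\|u^R\|^2_{\dot H^\alpha}.
\]
In both cases $u^R\to0$ in $L^3(\R^3\times(0,1))$, and hence its pressure tends to zero in $L^{3/2}$. By Lemma \ref{axi}, also $u^R(t)\to0$ in every Sobolev norm, uniformly for $t\ge\tau/4$.

Fix a large $R$. Starting from rest, apply a kick by $u^R(0)$ of duration $\delta$, and then let the solution evolve freely for a time $\tau/2$. As $\delta\to0$, the free part converges to $u^R$ in $C([0,\tau/2];H^k)$ for every $k$. This follows from \eqref{kick} and the stability of smooth solutions. The time interval of the kick contributes $o(1)$ to the integrals of $u$ and $p$ in \eqref{small}. So for small $\delta$ the solution has all the properties just listed. The force used so far vanishes in $B(2)$, and its $L^1_tL^2_x$ norm is $\|u^R(0)\|_{L^2}$.

It remains to stop the flow. If $\alpha>1/2$, apply Lemma \ref{stop} on an interval of length $\tau/4$. If $\alpha\le1/2$, multiply $u$ by a fixed cut-off $\chi(t)$ that decreases from $1$ to $0$ inside $(\tau/3,\tau/2)$. This requires the force
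\[
\chi'u+(\chi^2-\chi)\,\mathbb P(u\cdot\nabla u).
\]
The equation converts time derivatives of $u$ into space derivatives. So this force is smooth, and it is as small as we wish in $C^m$ and in $L^1_tL^2_x$ when $R$ is large.
\end{proof}

\begin{remark}\label{smooth}
Omit the last step, take $x_*=0$, and translate in time. This gives smooth solutions on $\R^3\times[-1,0]$, with $f\in C_c^\infty$ vanishing in $B(2)$, for which \eqref{small} holds and $|u|>1/\varepsilon$ somewhere in $B(1/8)\times(-8^{-2\alpha},0)$. For small $\varepsilon$ and $1/2<\alpha<3/4$, they satisfy the smallness hypothesis of \cite[Theorem 1.1]{RWW} but not its conclusion.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume that $\Sigma\ne\emptyset$. Choose a sequence $(x_j,t_j)$ in $\overline{B(1)}\times\Sigma$ that has every point of this set as a limit point. Since $\Sigma$ is closed and nowhere dense, we can choose open intervals $J_j\subset(t_j-1/j,t_j+1/j)$, one after another, whose closures are disjoint and lie in $(0,1)\setminus\Sigma$.

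Let $(u_j,p_j,f_j)$ be given by Proposition \ref{pulse} with $x_*=x_j$, $J=J_j$, $\eta=2^{-j}\varepsilon$ and $m=j$. Put
\[
(u,p,f)=\sum_{j\ge1}(u_j,p_j,f_j).
\]
The series converges in the norms of \eqref{small}, and \eqref{small} holds. If $\alpha\le1/2$, then $\sum f_j$ also converges in $C^m(B(2)\times\R)$ for every $m$. This proves (2).

Each $u_j$ belongs to $C_tH^3_x$, so it satisfies \eqref{loc} with equality. The time supports are disjoint. Hence every term of \eqref{GMHD} and \eqref{loc}, linear or not, is the sum of the corresponding terms for the $u_j$, and these sums converge absolutely when tested. This proves (1).

Finally, $|u|>2^j/\varepsilon$ on a nonempty open set contained in $B(x_j,1/j)\times J_j$. So $u$ is essentially unbounded near every point of $\overline{B(1)}\times\Sigma$. This proves (3).
\end{proof}

\appendix
\section{Proof of Lemma \ref{axi}}

The local $H^\infty$ solution keeps its symmetry by uniqueness. Since $v_\rho/\rho=-\partial_3\psi$, the vorticity $\boldsymbol\omega=\curl v$ satisfies
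\begin{equation}\label{vort}
\boldsymbol\omega_t+v\cdot\nabla\boldsymbol\omega+\sigma\La\boldsymbol\omega=-(\partial_3\psi)\,\boldsymbol\omega\qquad\text{in }\R^3 .
\end{equation}
Interior estimates for $-\Delta\psi=\xi$ in $\R^5$ give
\begin{equation}\label{psi}
\|\nabla\psi\|_{L^\infty}\le C\big(\|\xi\|_{L^\infty}+\|v\|_{L^2}\big).
\end{equation}
The right side is nonincreasing in time, by \eqref{xi} and the energy identity. So $\|\boldsymbol\omega\|_{L^\infty}$ grows at most exponentially. The argument of Beale, Kato and Majda \cite{BKM}, in which the dissipation has a favorable sign, then gives global existence.

Now let $\sigma=1$ and $0<\delta=\|v_0\|_{L^2}\le1$. We use the nonlinear maximum principle of Constantin and Vicol \cite{CV} in the following form. Let $\eta_s$ be a standard mollifier of radius $s$. Suppose that a scalar function $w\in H^\infty$ satisfies $\|w*\eta_s\|_{L^\infty}\le C\delta s^{-\lambda}$ for all $s>0$. At a point where $w=\|w\|_{L^\infty}=:\mathfrak m$, the singular integral formula gives
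\[
\La w\ge cs^{-2\alpha}(\mathfrak m-w*\eta_s).
\]
Choosing $s$ so that $C\delta s^{-\lambda}=\mathfrak m/2$, we obtain
\begin{equation}\label{CV}
\La w\ge c\,\mathfrak m\,(\mathfrak m/\delta)^{2\alpha/\lambda}.
\end{equation}
We also use an elementary fact. If $Z\ge0$ satisfies $Z'\le C_4Z\log(e+Z)-c_4Z^{1+\epsilon}$ with $c_4,\epsilon>0$, then after any positive time $Z$ is bounded by a constant that does not depend on its initial value.

First, $\pm\xi=\mp\Delta\psi$ satisfies the hypothesis of \eqref{CV} in $\R^5$ with $\lambda=7/2$, because $\|\nabla\psi\|_{L^2}\le C\delta$. By \eqref{xi}, $Z=\|\xi\|_{L^\infty}/\delta$ satisfies $Z'\le-cZ^{1+4\alpha/7}$. With \eqref{psi}, this gives $\|\nabla\psi\|_{L^\infty}\le C_\tau$ for $t\ge\tau/3$.

Next, each Cartesian component of $\pm\boldsymbol\omega$ satisfies the hypothesis of \eqref{CV} in $\R^3$ with $\lambda=5/2$. Let $Z$ be its $L^\infty$ norm divided by $\delta$. By \eqref{vort}, $Z'\le C_\tau Z-cZ^{1+4\alpha/5}$ for $t\ge\tau/3$. Hence $\|\boldsymbol\omega\|_{L^\infty}\le C_\tau\delta$ for $t\ge2\tau/3$.

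Finally, let $m\ge3$ and $Z=\|v\|_{\dot H^m}/\delta$. We have
\[
\frac12\frac d{dt}\|v\|^2_{\dot H^m}+\|v\|^2_{\dot H^{m+\alpha}}\le C_m\|\nabla v\|_{L^\infty}\|v\|^2_{\dot H^m},\qquad
\|v\|_{\dot H^{m+\alpha}}\ge\delta Z^{1+\alpha/m},
\]
the second inequality by interpolation with $L^2$. The logarithmic inequality of \cite{BKM}, applied to $v/\delta$, gives $\|\nabla v\|_{L^\infty}\le C_{m,\tau}\log(e+Z)$ for $t\ge2\tau/3$. Therefore
\[
Z'\le C_{m,\tau}Z\log(e+Z)-Z^{1+2\alpha/m},
\]
and $Z\le C(m,\tau)$ for $t\ge\tau$. \qed

\begin{thebibliography}{99}\small
\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984), 61--66.
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.
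\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007), 1245--1260.
\bibitem{CW} Y. Chen and C. Wei, Partial regularity of solutions to the fractional Navier--Stokes equations, Discrete Contin. Dyn. Syst. 36 (2016).
\bibitem{CL} H. J. Choe and J. L. Lewis, On the singular set in the Navier--Stokes equations, J. Funct. Anal. 175 (2000), 348--369.
\bibitem{CJ} K. Choi and I.-J. Jeong, On vortex stretching for anti-parallel axisymmetric flows, arXiv:2110.09079.
\bibitem{CDM} M. Colombo, C. De Lellis and A. Massaccesi, The generalized Caffarelli--Kohn--Nirenberg theorem for the hyperdissipative Navier--Stokes system, Comm. Pure Appl. Math. 73 (2020), 609--663.
\bibitem{CV} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, Geom. Funct. Anal. 22 (2012), 1289--1321.
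\bibitem{HX} C. He and Z. Xin, Partial regularity of suitable weak solutions to the incompressible magnetohydrodynamic equations, J. Funct. Anal. 227 (2005), 113--152.
\bibitem{ISG} D. Iftimie, T. C. Sideris and P. Gamblin, On the evolution of compactly supported planar vorticity, Comm. Partial Differential Equations 24 (1999), 1709--1730.
\bibitem{Kov} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem, Proc. Amer. Math. Soc. 129 (2001), 3037--3047.
\bibitem{KO} H. Kwon and W. S. O\.za\'nski, Local regularity of weak solutions of the hypodissipative Navier--Stokes equations, J. Funct. Anal. 282 (2022); arXiv:2010.12105.
\bibitem{LeR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, Comm. Partial Differential Equations 20 (1995), 335--356.
\bibitem{LR} Z. Lei and X. Ren, Quantitative partial regularity of the Navier--Stokes equations and applications, Adv. Math. 445 (2024); arXiv:2210.01783.
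\bibitem{LP} Q. Liu and J. Peng, Hausdorff gauge estimates for the singular set of the three-dimensional hyperdissipative Navier--Stokes equations, arXiv:2612.48318.
\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{Mey} Y. Meyer, \emph{Wavelets and Operators}, Cambridge University Press, 1992.
\bibitem{Mil} L. Miller, On the controllability of anomalous diffusions generated by the fractional Laplacian, Math. Control Signals Systems 18 (2006), 260--271.
\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, Internat. Math. Res. Notices (1998), 463--487.
\bibitem{RWW} W. Ren, Y. Wang and G. Wu, Partial regularity of suitable weak solutions to the multi-dimensional generalized magnetohydrodynamics equations, Commun. Contemp. Math. 18 (2016); arXiv:1505.05585.
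\bibitem{Sch} V. Scheffer, Partial regularity of solutions to the Navier--Stokes equations, Pacific J. Math. 66 (1976), 535--552.
\bibitem{TY} L. Tang and Y. Yu, Partial regularity of suitable weak solutions to the fractional Navier--Stokes equations, Comm. Math. Phys. 334 (2015), 1455--1482.
\bibitem{WW} Y. Wang and G. Wu, A unified proof on the partial regularity for suitable weak solutions of non-stationary and stationary Navier--Stokes equations, J. Differential Equations 256 (2014), 1224--1249.
\end{thebibliography}

\end{document}
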